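\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\rt}{\mathrm{rt}}
\newcommand{\sign}{\mathsf{sign}}
\newcommand{\lead}{\mathsf{lead}}
\newcommand{\tower}{\mathsf{tower}}
\newcommand{\Tower}{\textsc{Tower}}
\newcommand{\eps}{\varepsilon}
\newcommand{\monus}{\mathbin{\dot-}}
\newcommand{\ploop}[3]{\textbf{assume}\ #1;\quad\textbf{while}\ #2\
  \textbf{do}\ #3\ \textbf{end}}
\newenvironment{myproof}{\noindent{\it Proof.}}{\qed\medskip}

\title{On Deciding Constant Runtime of Linear and Solvable Loops with Preconditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Constant Runtime of Loops with Preconditions}
\institute{}

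\begin{document}
\maketitle

\begin{abstract}
A loop
\[ \ploop{\psi}{\varphi}{\vec x\gets\up(\vec x)} \]
has constant runtime if one number bounds its iterations for all inputs that
satisfy $\psi$. For linear loops over $\RR$ and $\QQ$ with conjunctive guards,
this is known to be decidable if the eigenvalues are real \emph{and} $\psi$ is
$\mathit{true}$. We prove that either of these two assumptions suffices alone.
Our results allow arbitrary Boolean guards, and they cover linear loops over
$\RR$, $\QQ$, and $\ZZ$ as well as solvable polynomial loops over $\RR$.
Dropping both assumptions would decide the Positivity Problem. With
preconditions and real eigenvalues, the problem is \Tower-complete, and thus not
elementary. The lower bound already holds for triangular linear loops with
conjunctive guards and the eigenvalues $1$ and $2$. As a consequence of the
upper bound, one can decide whether a program made of non-nested loops with real
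eigenvalues can be unrolled completely.
\end{abstract}

\section{Introduction}

We ask when one can decide that a loop stops within a fixed number of iterations
on all inputs that can reach it.

\begin{example}[Leading Example]\label{ex:leading}
Consider the following loop with a precondition:
\begin{align*}
&\textbf{assume}\ z=1\land u=w-10v;\\
&\textbf{while}\ w>0\land u\le z\ \textbf{do}\
  (u,v,w,z)\gets(u+v,\;v,\;w-1,\;2z)\ \textbf{end}
\end{align*}
In terms of the initial values, the guard after $n$ iterations reads
$w>n\land w+(n-10)v\le 2^n$. For $n=10$ this yields $w\le1024$, so no run has
more than $1024$ iterations, although the set of inputs is unbounded. The input
with $v=w=1024$ attains the bound, since $1+k\le2^k$ for all $k\in\ZZ$. Without
the precondition, the runtime is unbounded.
\end{example}

Frohn, Giesl, Giesl, and Lommen \cite{FGGL} proved that constant runtime is
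decidable for linear loops with conjunctive guards and no precondition. They
require real eigenvalues over $\RR$ and $\QQ$, and eigenvalues in $\{-1,0,1\}$
over $\ZZ$. They left three questions open: preconditions, complex eigenvalues,
and more general loops over $\ZZ$. Preconditions matter most for their
applications. A loop with constant runtime can be unrolled, which removes the
need for invariants, but a loop inside a program is only entered from certain
states. The connection to multiphase ranking functions \cite{BDG} also goes
through preconditions.

Without a precondition, every suffix of a run is again a run, and the proof in
\cite{FGGL} depends on this. With a precondition, the beginning of a run has to
be analyzed exactly. We will see that the relevant beginning can be as long as a
tower of exponentials.

\paragraph{Contributions:}
Our results hold for arbitrary Boolean guards. They apply to solvable polynomial
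loops over $\RR$ and to linear loops over $\QQ$ and $\ZZ$, as defined in
Sect.~\ref{sec:prelim}. For constant runtime we obtain the following picture.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c}
 & no precondition & arbitrary precondition\\\hline
real eigenvalues & decidable &
  \Tower-complete (Thm.~\ref{thm:complete})\\
arbitrary eigenvalues\ & \ decidable (Thm.~\ref{thm:complex})\ \ &
  \ at least as hard as Positivity
\end{tabular}
\end{center}
The last entry is immediate, since a precondition can fix a single input. Halting
of a linear loop on a given input amounts to the Positivity Problem, which has
been open since the 1970s \cite{OW}.

In Sect.~\ref{sec:real} and~\ref{sec:int} we show that a sufficiently long run
can be deformed into runs of any length. This yields a computable bound on every
constant runtime, and a decision procedure for whole programs without nested
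loops. Sect.~\ref{sec:lower} proves the matching lower bound, by simulating
arithmetic on huge numbers in a single linear loop. Sect.~\ref{sec:complex}
treats arbitrary eigenvalues. Sect.~\ref{sec:term} compares with termination
under preconditions, which for linear loops with real eigenvalues is
\Tower-complete for conjunctive guards and undecidable for Boolean guards.
Sect.~\ref{sec:related} discusses related work.

\section{Preliminaries}\label{sec:prelim}

Our loops have the form
\begin{equation}\label{loop}\tag{\sc Loop}
\ploop{\psi}{\varphi}{\vec x\gets\up(\vec x)}
\end{equation}
where $\vec x$ consists of $d$ variables that range over a domain $\DD$. The
guard $\varphi$ is a Boolean combination of sign conditions on polynomials
$t_1,\dots,t_p\in\QQ[\vec x]$. The update is \emph{solvable} \cite{RK}: the
variables are split into blocks $\vec x_1,\vec x_2,\dots$, and $\vec x_i$ is
replaced by $A_i\vec x_i+\vec q_i$. Here $A_i$ is a rational matrix and
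$\vec q_i$ is a vector of rational polynomials in the earlier blocks. The
\emph{eigenvalues} of the loop are those of the $A_i$. The loop is \emph{linear}
if $\up(\vec x)=A\vec x+\vec b$ and all $t_j$ have degree at most~$1$. We
consider three settings:
\begin{itemize}
\item Over $\RR$, all these loops are allowed, and $\psi$ is any first-order
  formula over $(\RR,+,\cdot,<)$.
\item Over $\QQ$, the loop is linear and $\psi$ is a first-order formula of
  linear arithmetic.
\item Over $\ZZ$, the loop is linear with integer coefficients and $\psi$ is a
  Presburger formula.\footnote{For polynomial guards over $\ZZ$, the identity
  update already encodes Hilbert's tenth problem.}
\end{itemize}
An \emph{input} is an $\vec x\in\DD^d$ that satisfies $\psi$. The \emph{runtime}
$\rt(\vec x)\in\NN\cup\{\infty\}$ is the least $n$ such that $\up^n(\vec x)$
violates $\varphi$. The loop has \emph{constant runtime} if
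\begin{equation}\label{const}\tag{\sc Const}
\exists c\in\NN.\ \forall\vec x\in\DD^d.\ \psi(\vec x)\implies\rt(\vec x)\le c .
\end{equation}
For a linear loop and a fixed $c$, the rest of \eqref{const} is a sentence of
linear arithmetic, so it has the same truth value over $\QQ$ and $\RR$. Hence for
constant runtime, $\QQ$ needs no separate treatment.

\paragraph{Elementary Bounds:}
Let $\exp_0(N)=N$, $\exp_{k+1}(N)=2^{\exp_k(N)}$, and $\tower(k)=\exp_k(1)$. A
quantity is \emph{elementary in $N$} if it is at most $\exp_c(N)$ for an absolute
constant $c$. The class \Tower{} contains the problems that are decidable in time
$\tower(g(N))$ for an elementary $g$, and hardness refers to elementary
reductions \cite{Schmitz}.

The \emph{size} of an object is its bit length, where an algebraic number is
given by its minimal polynomial and an isolating box. We write $s\ge2$ for the
size of \eqref{loop}. Both the theory of the reals \cite{BPR} and Presburger
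arithmetic \cite{Oppen} admit quantifier elimination in elementary time. We use
the following standard consequences.

\begin{lemma}[Definable Sets \cite{BPR}]\label{lem:qe}
Let $S\subseteq\RR^k$ be defined by a first-order formula of size at most $N$.
\begin{itemize}
\item[(a)] If $k=1$, then $S$ is a finite union of intervals, and for each finite
  endpoint $r\ne0$, both $|r|$ and $1/|r|$ are elementary in $N$.
\item[(b)] If $S\neq\emptyset$, then $S$ contains an algebraic point whose size
  is elementary in $N$.
\end{itemize}
\end{lemma}

Our proofs involve finitely many elementary bounds. We fix one function
$F=\exp_c$ that exceeds all of them as well as $N^2$, and we write $F^k$ for its
$k$-fold iterate.

\paragraph{Closed Forms:}
We recall why solvable loops have closed forms (cf.\ \cite{RK,KBCR}). Let
$\delta\ge2$ exceed the degrees of all $\vec q_i$, and give the variables of
$\vec x_i$ the weight $\delta^i$. Let $V$ be the space of polynomials whose
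weighted degree is at most the largest one among the $t_j$. The linear map
$t\mapsto t\circ\up$ sends $V$ to itself, and on the parts of top weight it acts
by the substitution $\vec x_i\mapsto A_i\vec x_i$. So its eigenvalues are
products of eigenvalues of the loop. Its Jordan form gives
\begin{equation}\label{closed}\tag{\sc CF}
t_j(\up^n(\vec x))=\sum_{(\lambda,k)}a_{j,\lambda,k}(\vec x)\cdot\lambda^n n^k
\qquad\text{for all } n\ge n_0:=\dim V .
\end{equation}
Here $\lambda$ ranges over the non-zero eigenvalues of this map, and $k$ over the
natural numbers below the multiplicity of $\lambda$. The $a_{j,\lambda,k}$ are
polynomials with algebraic coefficients. We write $M\le n_0$ for the number of
addends. All of this is computable in elementary time. For linear loops we have
$M\le d+1$, and the $a_{j,\lambda,k}$ have degree at most $1$.

\emph{Chaining} the loop $L$ times replaces $\up$ by $\up^L$ and $\varphi$ by
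$\bigwedge_{i<L}\varphi\circ\up^i$. This turns $\rt(\vec x)$ into
$\lfloor\rt(\vec x)/L\rfloor$, so it preserves termination and constant runtime.
The space $V$ also serves for the chained loop, whose bases are the $\lambda^L$.

\section{Loops with Real Eigenvalues}\label{sec:real}

Let all eigenvalues be real. After chaining twice, all bases in \eqref{closed}
are positive.\footnote{Chaining more often also handles eigenvalues that have a
real power.} Ordering the pairs $(\lambda,k)$ lexicographically, we obtain
\[
t_j(\up^n(\vec x))=\sum_{i=1}^M a_{j,i}(\vec x)\cdot e_i(n)
\qquad\text{with } e_i(n)=\lambda_i^n n^{k_i},
\]
where each $e_{i+1}$ outgrows $e_i$. We set $a_{j,0}:=0$.

Sect.~\ref{sec:dom} gives a condition under which one addend determines the sign
of this sum. Sect.~\ref{sec:gap} shows that every input meets this condition at
one of a few predetermined scales. Sect.~\ref{sec:extend} uses this to prolong
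runs.

\subsection{Dominant Addends}\label{sec:dom}

For termination, one looks at the last non-zero coefficient. Here we also have to
ignore coefficients that are non-zero but too small to matter for a long time.

\begin{definition}[Domination]
Let $\tau:\{1,\dots,p\}\to\{0,\dots,M\}$, $R\ge1$, and $\eps>0$. A point $\vec x$
is \emph{$(\tau,R,\eps)$-dominated} if the following holds for all $j$. If
$\tau(j)=0$, then all $a_{j,i}(\vec x)$ vanish. Otherwise
$a_{j,\tau(j)}(\vec x)\ne0$ and
\[
|a_{j,i}(\vec x)|\le R\,|a_{j,\tau(j)}(\vec x)|\ \text{ for } i<\tau(j),\qquad
|a_{j,i}(\vec x)|\le \eps\,|a_{j,\tau(j)}(\vec x)|\ \text{ for } i>\tau(j).
\]
\end{definition}

\begin{lemma}[Signs]\label{lem:signs}
Let $\vec x$ be $(\tau,R,\eps)$-dominated with $R\ge s$. If $n\ge F(R)$ and
$4M\eps\,e_M(n)\le e_1(n)$, then
$\sign\,t_j(\up^n(\vec x))=\sign\,a_{j,\tau(j)}(\vec x)$ for all $j$.
\end{lemma}
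\begin{myproof}
We have $e_{i+1}(n)/e_i(n)=\rho^nn^k$ with $|k|\le M$. Either $\rho=1$ and
$k\ge1$, or $\rho>1$ and $1/(\rho-1)$ is elementary in $s$. So $n\ge F(R)$ implies
$n\ge n_0$ and $e_{i+1}(n)\ge4MR\,e_i(n)$. The claim is trivial for $\tau(j)=0$.
Otherwise, the addends before $\tau(j)$ contribute at most a quarter of
$|a_{j,\tau(j)}(\vec x)|\,e_{\tau(j)}(n)$ in total. By the assumption on $\eps$,
so do the addends after $\tau(j)$.
\end{myproof}

\begin{example}[Domination, Ex.~\ref{ex:leading} cont.]\label{ex:dom}
Let $t_1=w$ and $t_2=z-u$. Only the addends $e_1=1$, $e_2=n$, and $e_3=2^n$ occur,
with coefficients $(w,-1,0)$ for $t_1$ and $(-u,-v,z)$ for $t_2$. For $w>0$, the
point $(u,v,w,z)=(0,0,w,1)$ is $(\tau,1,1/w)$-dominated with $\tau(1)=1$ and
$\tau(2)=3$. The guard holds as long as these two addends dominate, and this
takes longer as $\eps=1/w$ decreases.
\end{example}

\subsection{Finding a Gap}\label{sec:gap}

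There are only $m:=pM$ coefficients, so they cannot occupy more than $m$ scales.

\begin{lemma}[Gap]\label{lem:gap}
Let $G(R)>R$ for all $R$, and let $R_g=G^g(s)$. Every $\vec x\in\RR^d$ is
$(\tau,R,R/G(R))$-dominated for some $\tau$ and some $R\in\{R_0,\dots,R_m\}$.
\end{lemma}
\begin{myproof}
Let $\mu_j=\max_i|a_{j,i}(\vec x)|$, and set $\tau(j)=0$ if $\mu_j=0$. For the
other $j$, consider the ratios $|a_{j,i}(\vec x)|/\mu_j$. One of the $m+1$
disjoint intervals $(1/R_{g+1},1/R_g]$ with $0\le g\le m$ contains none of them.
Let $R=R_g$, and let $\tau(j)$ be the last $i$ whose ratio exceeds $1/R$. Then
$\mu_j<R\,|a_{j,\tau(j)}(\vec x)|$, and $|a_{j,i}(\vec x)|\le\mu_j/G(R)$ for
$i>\tau(j)$.
\end{myproof}

\subsection{Extending Long Runs}\label{sec:extend}

Let $\vec x$ be a $(\tau,R,\eps_0)$-dominated input with $R\ge s$, and let
$K=F(R)$. We describe the inputs that behave like $\vec x$ by the formula
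\begin{equation}\label{like}\tag{\sc Like}
\begin{aligned}
\Phi(\eps,\vec y):\quad &\psi(\vec y)\ \land\
  \vec y\text{ is $(\tau,R,\eps)$-dominated}\\
{}\land{}\ &\textstyle\bigwedge_j\
  \sign\,a_{j,\tau(j)}(\vec y)=\sign\,a_{j,\tau(j)}(\vec x)\\
{}\land{}\ &\textstyle\bigwedge_j\bigwedge_{n<K}\
  \sign\,t_j(\up^n(\vec y))=\sign\,t_j(\up^n(\vec x)).
\end{aligned}
\end{equation}
This is a first-order formula in $\eps$ and $\vec y$. It depends on $\vec x$ only
through $\tau$, $R$, and finitely many signs, so its size is elementary in $K$.
It becomes weaker as $\eps$ grows, and $\Phi(\eps_0,\vec x)$ holds.

\begin{lemma}[Extension]\label{lem:extend}
Let $\rt(\vec x)>K$ and $\eps_0\le1/F(K)$. If $\Phi(\eps,\vec y)$ has a solution
$\vec y\in\DD^d$ for every $\eps>0$, then the runtime is not constant.
\end{lemma}
\begin{myproof}
As $4Me_M(K)/e_1(K)$ is elementary in $K$, Lemma~\ref{lem:signs} applies to
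$\vec x$ at $n=K$. The guard holds at that time. So $\varphi$ is true whenever
each $t_j$ has the sign of $a_{j,\tau(j)}(\vec x)$.

Given $T\ge K$, choose $\eps$ with $4M\eps\,e_M(n)\le e_1(n)$ for all
$K\le n\le T$, and let $\vec y$ solve $\Phi(\eps,\vec y)$. For $n<K$, the guard
holds at $\up^n(\vec y)$ by the last line of \eqref{like}. For $K\le n\le T$, it
holds by Lemma~\ref{lem:signs} and the second line. Thus $\vec y$ is an input
with $\rt(\vec y)>T$.
\end{myproof}

\begin{example}[Extension, Ex.~\ref{ex:dom} cont.]
Without the precondition, the points of Ex.~\ref{ex:dom} solve $\Phi$ for
arbitrarily small $\eps$. With the precondition and $K>10$, the last line of
\eqref{like} forces $w\le1024$. So for $\tau(1)=1$, there is no solution with
$\eps<1/1024$.
\end{example}

In the example, $\eps$ is bounded away from $0$ by a number that can be read off
the formula. By Lemma~\ref{lem:qe}, this is the only possible obstruction.

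\begin{theorem}[Constant Runtime over $\RR$ and $\QQ$]\label{thm:real}
If a loop over $\RR$ or $\QQ$ with real eigenvalues has constant runtime, then
this runtime is at most $\exp_h(s)$ for a computable $h=O(pM)$. Hence constant
runtime is decidable for these loops, and it is in \Tower.
\end{theorem}
\begin{myproof}
Apply Lemma~\ref{lem:gap} with $G=F^4$, and suppose that some input $\vec x$ has
$\rt(\vec x)>B:=F(R_m)$. It is $(\tau,R,\eps_0)$-dominated, where $R\le R_m$ and
$\eps_0=R/F^4(R)\le1/F^2(K)$. In particular, $\rt(\vec x)>K$. The set
$\{\eps>0\mid\exists\vec y.\ \Phi(\eps,\vec y)\}$ is upward closed, contains
$\eps_0$, and is defined by a formula of size at most $F(K)$. By
Lemma~\ref{lem:qe}(a), its infimum is $0$. So by Lemma~\ref{lem:extend}, the
runtime is not constant.

Thus the runtime is constant iff
$\psi\land\bigwedge_{n\le B}\varphi\circ\up^n$ is unsatisfiable. This can be
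checked in time elementary in $B=F^{4m+1}(s)$, and $m$ is elementary in $s$.
\end{myproof}

\section{Loops over $\ZZ$}\label{sec:int}

Lemmas~\ref{lem:signs}, \ref{lem:gap}, and~\ref{lem:extend} also hold over $\ZZ$.
We only need an integer version of the appeal to Lemma~\ref{lem:qe}(a). It rests
on Khinchine's flatness theorem \cite{Khinchine} (see also \cite{HOW}): if a
convex subset of $\RR^d$ has non-empty interior and no integer point, then some
non-zero linear form with integer coefficients is bounded on it.

\begin{lemma}[Integer Points in Shrinking Sets]\label{lem:shrink}
Let a formula of size at most $N$ define convex sets $P_\eps\subseteq\RR^d$ for
$\eps>0$, where $P_\eps\subseteq P_{\eps'}$ for $\eps\le\eps'$. If $P_\eps$
contains an integer point for some $\eps\le1/F^{d+1}(N)$, then every $P_\eps$
contains one.
\end{lemma}
\begin{myproof}
We use induction on $d$. The case $d=0$ is Lemma~\ref{lem:qe}(a). Let $d>0$, let
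$\vec z$ be the given integer point, and assume that some $P_{\eps^*}$ has no
integer point.

Let $B_\eps$ be the space of linear forms that are bounded on $P_\eps$. By
Lemma~\ref{lem:qe}(a), there is an $N_1\in\NN$, elementary in $N$, such that the
dimensions of $P_\eps$ and $B_\eps$ are constant for $0<\eps\le\eps_1:=1/N_1$.
The $B_\eps$ are nested, so they coincide for these $\eps$. We have
$\vec z\in P_{\eps_1}$, and we may assume $\eps^*\le\eps_1$.

We claim that $\vec z$ lies on a rational hyperplane whose size is elementary in
$N$. Note that a linear equation over a number field can be expanded in a
$\QQ$-basis of the field. This yields rational equations of elementary size with
the same rational solutions.
\begin{itemize}
\item If $P_{\eps_1}$ has empty interior, then by Lemma~\ref{lem:qe}(b) it lies
  on an algebraic hyperplane of elementary size. Expanding its equation proves
  the claim.
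\item Otherwise, $P_{\eps^*}$ has non-empty interior as well. By flatness,
  $B_{\eps^*}=B_{\eps_1}$ contains a non-zero integer form. By
  Lemma~\ref{lem:qe}(b), $B_{\eps_1}$ is defined by algebraic linear equations of
  elementary size. Expanding them shows that it contains a non-zero integer form
  $f$ of elementary size. By Lemma~\ref{lem:qe}(a), $|f|$ has an elementary bound
  on $P_{\eps_1}$. So the hyperplane $f(\vec y)=f(\vec z)$ proves the claim.
\end{itemize}
The integer points of this hyperplane are the image of $\ZZ^{d-1}$ under an
integer affine map of elementary size. The preimages of the $P_\eps$ under this
map are convex, nested, and defined by a formula of size at most $F(N)$. One of
them, with $\eps\le1/F^d(F(N))$, contains an integer point. By induction, all of
them do. This contradicts the choice of $\eps^*$.
\end{myproof}

\begin{theorem}[Constant Runtime over $\ZZ$]\label{thm:int}
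If a linear loop over $\ZZ$ with real eigenvalues has constant runtime, then this
runtime is at most $\exp_h(s)$ for a computable $h=O(pd^2)$. Hence constant
runtime is decidable for these loops, and it is in \Tower.
\end{theorem}
\begin{myproof}
We argue as for Thm.~\ref{thm:real}, with $G=F^{d+4}$. An input $\vec x$ with
$\rt(\vec x)>F(R_m)$ is $(\tau,R,\eps_0)$-dominated with
$\eps_0\le1/F^{d+2}(K)$. By quantifier elimination, $\psi$ is a disjunction of
conditions of elementary size, each of which consists of a conjunction of linear
inequations and a residue class $\vec r+Q\cdot\ZZ^d$. In \eqref{like}, replace
$\psi$ by the inequations of a disjunct that $\vec x$ satisfies, and substitute
$\vec y=\vec r+Q\vec y'$.

The resulting formula has size at most $F(K)$. For each $\eps$ it defines a
convex set of $\vec y'\in\RR^d$, because all $a_{j,i}$ and $t_j\circ\up^n$ have
degree at most $1$ and the sign of $a_{j,\tau(j)}$ is fixed. For $\eps_0$, this
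set contains an integer point. By Lemma~\ref{lem:shrink}, it contains one for
every $\eps>0$. So Lemma~\ref{lem:extend} applies.
\end{myproof}

As preconditions are arbitrary, we can now analyze one loop after the other. A
\emph{flat program} is built from loops \eqref{loop}, assignments,
non-deterministic assignments, conditionals, and sequential composition. Its
arithmetic is polynomial over $\RR$ and linear over $\QQ$ and $\ZZ$.

\begin{corollary}[Flat Programs]\label{cor:flat}
For flat programs whose loops have real eigenvalues, it is decidable in \Tower{}
whether the total number of iterations is bounded by a constant. If it is, then
one can compute an equivalent loop-free program, so safety is decidable.
\end{corollary}
\begin{myproof}
Process the loops in textual order. Once the earlier loops are unrolled, the
states that reach the next loop are defined by a first-order formula, which we
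use as its precondition. If this loop does not have constant runtime, then
neither does the program. Otherwise we unroll it. The height $h$ in
Thm.~\ref{thm:real} and~\ref{thm:int} does not depend on the precondition, so the
heights of the towers just add up.
\end{myproof}

\section{Lower Bounds}\label{sec:lower}

We now show that the towers cannot be avoided. Call a linear loop \emph{simple}
if its guard and precondition are conjunctions of linear constraints, and its
update is a triangular integer matrix with eigenvalues in $\{1,2\}$.

For a simple loop, the inputs that survive $T$ iterations form a convex set. So a
guard can express $y\ge2^x$ for $x\in\NN$, but it cannot express $y=2^x$ for a
variable $x$. Our way around this is to represent a number $a$ by the linear
relation $x=a\cdot u$. A second copy of this relation multiplies any other
variable by $a$.

\subsection{From Rules to Loops}

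A \emph{rule} is an inequation
\begin{equation}\label{rule}\tag{\sc Rule}
\ell_0+\ell_1n+\ell_2n^2+(\ell_3+\ell_4n)\,2^n\ge0,
\end{equation}
where the $\ell_i$ are linear forms with integer coefficients and no constant
term. A \emph{system} is a finite set of rules, and we write equations for pairs
of rules. A \emph{solution} satisfies all rules for all $n\in\NN$, and a
\emph{$T$-solution} satisfies them for all $n<T$.

Every system can be turned into a simple loop of linear size. The variables of
the system keep their values. For each rule we add five variables with the update
\[
(\alpha_0,\alpha_1,\alpha_2,\beta_0,\beta_1)\gets
(\alpha_0+\alpha_1,\ \alpha_1+\alpha_2,\ \alpha_2,\ 2\beta_0+2\beta_1,\ 2\beta_1).
\]
The precondition sets them to $(\ell_0,\ \ell_1+\ell_2,\ 2\ell_2,\ \ell_3,\ \ell_4)$,
and the guard gets the conjunct $\alpha_0+\beta_0\ge0$. After $n$ iterations,
$\alpha_0+\beta_0$ equals the left-hand side of \eqref{rule}. So the inputs with
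runtime at least $T$ correspond to the $T$-solutions, over each of our domains.

\subsection{Representing Numbers}

\begin{definition}[Representation]
A system with two distinguished variables $u$ and $x$ \emph{represents}
$a\in\QQ_{\ge0}$ if
\begin{itemize}
\item[(S)] for some $T$, all real $T$-solutions satisfy $x=au$, and
\item[(C)] there is a rational solution with $u=1$.
\end{itemize}
We write $[a](u,x)$ for a copy of such a system whose other variables are fresh.
\end{definition}

Rules are homogeneous, so (C) yields a rational solution for every rational
$u\ge0$. A constant $c$ is represented by $x=cu$. Given $[a]$ and $[b]$, the
following systems clearly satisfy (S) and (C):
\begin{align*}
a\pm b\ge0:&\quad [a](u,y),\quad [b](u,z),\quad x=y\pm z\\
a\cdot b:&\quad [a](u,y),\quad [b](y,x)\\
a/b\ \text{ for } b>0:&\quad [a](u,y),\quad [b](x,y)
\end{align*}
The key step is to obtain the slope of a convex polygon at a represented number.

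\begin{lemma}[Slopes]\label{lem:slope}
Let $f(n)=n^2$ or $f(n)=2^n$, let $\Delta(n)=f(n+1)-f(n)$, and let $a>0$ be a
represented number that is not an integer. Then the system
\begin{gather*}
[a](u,z),\qquad [a](x,w),\\
y\ge f(n)\,u+\Delta(n)\,(z-nu),\qquad y+nx-w\le f(n)\,u
\end{gather*}
represents $\Delta(\lfloor a\rfloor)$.
\end{lemma}
\begin{myproof}
Both inequations have the form \eqref{rule}. Write $a=k+\theta$ with $k\in\NN$ and
$0<\theta<1$.

For (S), let $T>k+1$ be large enough for $[a]$. Then $z=au$ and $w=ax$. Let
$y'=y-f(k)u$. The first inequation at $n=k$, and the second one at $n=k$ and
$n=k+1$, give
\[
\theta\,\Delta(k)\,u\le y',\qquad y'\le\theta x,\qquad
y'+(1-\theta)\,x\le\Delta(k)\,u .
\]
The first two of these imply $x\ge\Delta(k)u$. The first and the third imply
$x\le\Delta(k)u$.

For (C), take $u=1$, $x=\Delta(k)$, $z=a$, $w=ax$, and $y=f(k)+\theta\Delta(k)$.
Both copies of $[a]$ can be satisfied, as $x\ge0$. The point $(a,y)$ lies on the
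convex polygon through the points $(n,f(n))$. The first inequation says that it
lies on or above the line through each edge. The second says that each vertex
lies on or above the line through the edge that contains $(a,y)$. Both hold by
convexity.
\end{myproof}

Let $a,b\in\NN$ be represented. Applying Lemma~\ref{lem:slope} to $a+\frac12$ with
$f(n)=2^n$ yields $2^a$. For $b\ge1$, applying it to $(a+\frac12)/b$ with
$f(n)=n^2$ yields $2\lfloor a/b\rfloor+1$, and hence $\lfloor a/b\rfloor$. Next,
$\chi=\lfloor(2a+2)/(a+b+2)\rfloor$ is $1$ if $a\ge b$, and $0$ otherwise. So we
obtain $a\monus b=\max(a-b,0)=\chi a-\chi b$. Finally, with $b_0=1\monus b$, the
term $(1-b_0)\lfloor a/(b+b_0)\rfloor$ extends division by
$\lfloor a/0\rfloor=0$. This proves the following corollary.

\begin{corollary}[Arithmetic]\label{cor:arith}
Represented natural numbers are closed under $+$, $\monus$, $\cdot$, integer
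division, and $a\mapsto2^a$. Each operation uses a fixed pattern with a bounded
number of copies of its arguments, independent of their values.
\end{corollary}

Iterating Lemma~\ref{lem:slope} would double the system in each step. For towers,
we can separate the two directions instead.

\begin{lemma}[Towers]\label{lem:tower}
The number $\tower(k)$ is represented by a system with $O(k)$ rules and variables.
\end{lemma}
\begin{myproof}
Let $a_i=\tower(i)$. We use the equations $x_0=u_k=u$, $w_0=u_0$, and
$x=x_k=w_k$, and for $0\le i<k$ the rules
\begin{align}
x_{i+1}&\ge2^n\,(x_i+(1-n)\,u),\label{low}\tag{\sc Low}\\
w_{i+1}&\le2^n\,u_{i+1}+w_i-n\,u_i.\label{upp}\tag{\sc Up}
\end{align}
Instantiating the $i$-th rules with $n=a_i$ shows $x_i\ge a_iu$ and
$w_i\le a_iu_i$ by induction on $i$. This proves (S). For (C), take $u=u_k=1$,
$x_i=a_i$, $u_i=a_{i+1}u_{i+1}$, and $w_i=a_iu_i$. Then \eqref{low} and
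\eqref{upp} are the inequality $1+j\le2^j$ for $j=a_i-n$ and $j=n-a_i$,
respectively.
\end{myproof}

\begin{example}[Tower Runtime, Ex.~\ref{ex:leading} cont.]
The guard $u\le z$ of Ex.~\ref{ex:leading} is a single step of \eqref{upp}. Now
take all $k$ steps, the equation $w_0=u_0$, the rule $w_k\ge(n+1)u_k$, and the
precondition $u_k=1$. The integer solution from the proof has runtime
$\tower(k)$. A longer run would need both $w_k\le\tower(k)$ and
$w_k\ge\tower(k)+1$. So this simple loop has $O(k)$ variables, coefficients of
bounded size, and the constant runtime $\tower(k)$.
\end{example}

\subsection{Hardness}

We use two known results. First, given a Turing machine and a number $k$ in
unary, it is \Tower-complete to decide whether the machine halts on the empty
word within $\tower(k)$ steps \cite{Schmitz}. Second, every Kalm\'ar elementary
function is given by a term built from variables, constants, and the five
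operations of Cor.~\ref{cor:arith} \cite{Mazzanti,Marchenkov}.

\begin{lemma}[Reduction]\label{lem:red}
From a Turing machine and $k$, one can compute a simple loop in polynomial time
with the following properties. If the machine halts within $\tower(k)$ steps,
then the loop has a non-terminating integer input. Otherwise, it has constant
runtime over $\RR$.
\end{lemma}
\begin{myproof}
Let $H(c,N)$ be $1$ if the machine with code $c$ halts within $N$ steps, and $0$
otherwise. This function is Kalm\'ar elementary, so it is given by one fixed term.
By Cor.~\ref{cor:arith} and Lemma~\ref{lem:tower}, we obtain a system of
polynomial size that represents $H(c,\tower(k))$. Add the equation $x=u$, turn
the system into a loop, and add $u>0$ to the precondition.

If $H(c,\tower(k))=1$, then (C) yields a rational solution with $u=1$. A positive
multiple of it is an integer solution. If $H(c,\tower(k))=0$, then by (S) there
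is a $T\ge1$ such that all $T$-solutions have $u=x=0$. So every input has a
runtime below $T$.
\end{myproof}

As \Tower{} is closed under complement, Lemma~\ref{lem:red} and
Thm.~\ref{thm:real} and~\ref{thm:int} yield our main result.

\begin{theorem}[Constant Runtime with Preconditions]\label{thm:complete}
Over each of $\RR$, $\QQ$, and $\ZZ$, constant runtime of loops with real
eigenvalues is \Tower-complete. It is already \Tower-hard for simple loops.
\end{theorem}

\section{Loops with Arbitrary Eigenvalues}\label{sec:complex}

We now allow complex eigenvalues and let $\psi$ be $\mathit{true}$. Then a run may
start anywhere, so it suffices to find long stretches of an orbit on which the
guard holds.

\subsection{Leading Terms}

Let $\gamma$ be the tuple of the numbers $\gamma_\lambda=\lambda/|\lambda|$ for
the bases $\lambda$ in \eqref{closed}. A basis of their multiplicative relations
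is computable \cite{Masser}. Let $\TT$ be the group of all tuples of complex
numbers of modulus $1$ that satisfy these relations. It is semi-algebraic, and by
Kronecker's theorem it is the set of limit points of $(\gamma^n)_{n\in\NN}$ (see
\cite{OW,HOW}). We chain the loop as often as the order of the torsion subgroup of
the group generated by the $\gamma_\lambda$. Afterwards this group is
torsion-free. So $\TT$ is a connected torus, and no base except $1$ is a root of
unity.

Let $\vec a_j(\vec x)$ be the vector of all $a_{j,\lambda,k}(\vec x)$. Any vector
$\vec c$ of this shape with $c_{\bar\lambda,k}=\overline{c_{\lambda,k}}$ defines a
real sequence $\vec c(n)=\sum c_{\lambda,k}\lambda^nn^k$. For $\vec c\ne0$, let
$(r,k)$ be lexicographically maximal such that $c_{\lambda,k}\ne0$ for some
$\lambda$ with $|\lambda|=r$. We define
\[
\lead(\vec c):\TT\to\RR,\qquad z\mapsto\sum_{|\lambda|=r}c_{\lambda,k}\,z_\lambda,
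\]
and $\lead(0)=0$. For $\vec c\ne0$ we have
\begin{equation}\label{lead}\tag{\sc Lead}
\vec c(n)=r^nn^k\cdot\big(\lead(\vec c)(\gamma^n)+o(1)\big).
\end{equation}
Moreover, $\lead(\vec c)$ is then a non-trivial combination of distinct
characters. Hence it is a non-zero analytic function on the connected torus
$\TT$, and its zero set is nowhere dense.

\subsection{From Constant Runtime to Validity}

Let $\nu(\vec c)=\vec c/\|\vec c\|$ and $\nu(0)=0$. Note that $0$ is an isolated
value of $\nu$. Let $X_\DD$ be the closure of
\[
\big\{\big(\nu(\vec a_1(\vec x)),\dots,\nu(\vec a_p(\vec x))\big)\ \big|\
  \vec x\in\DD^d\big\},
\]
which is compact. For a tuple $(\vec c_1,\dots,\vec c_p)$, call $z\in\TT$
\emph{regular} if $\lead(\vec c_j)(z)\ne0$ whenever $\vec c_j\ne0$. The tuple is
\emph{good} if for every regular $z$, the guard is true when each $t_j$ has the
sign of $\lead(\vec c_j)(z)$. This is a first-order property.

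\begin{lemma}[Good Tuples]\label{lem:good}
The runtime is not constant iff $X_\DD$ contains a good tuple. More precisely, if
$\rt(\vec x_i)\to\infty$, then each limit point of the tuples of the $\vec x_i$ is
good.
\end{lemma}
\begin{myproof}
Let $\rt(\vec x_i)\to\infty$ and $\nu(\vec a_j(\vec x_i))\to\vec c_j$ for all $j$,
and let $z$ be regular. By \eqref{lead}, there is an $n\ge n_0$ such that each
$\vec c_j(n)$ has the sign of $\lead(\vec c_j)(z)$. For large $i$, the value
$t_j(\up^n(\vec x_i))$ has this sign as well. For $\vec c_j\ne0$ this follows by
continuity, and for $\vec c_j=0$ it holds because $0$ is isolated. As
$\rt(\vec x_i)>n$ for large $i$, these signs satisfy the guard.

Conversely, let $(\vec c_1,\dots,\vec c_p)\in X_\DD$ be good and let $T\in\NN$.
Since the non-regular points are nowhere dense, there is a $z$ such that
$z,z\gamma,\dots,z\gamma^T$ are all regular. Choose a large $n$ with $\gamma^n$
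close to $z$. Then $\vec c_j(n+i)$ has the sign of $\lead(\vec c_j)(z\gamma^i)$
for all $j$ and all $0\le i\le T$. If the tuple of $\vec x\in\DD^d$ is close enough
to the good tuple, then $t_j(\up^{n+i}(\vec x))$ has the same sign. Thus
$\rt(\up^n(\vec x))>T$.
\end{myproof}

The set $X_\RR$ is first-order definable, so Lemma~\ref{lem:good} settles the
problem over $\RR$ and $\QQ$. Over $\ZZ$, we separate the $t_j$ that stay bounded
from those that can be scaled up.

Let $\hat t_j$ and $\hat{\vec a}_j$ be the linear parts of $t_j$ and $\vec a_j$.
For $J\subseteq\{1,\dots,p\}$, call $\vec x\in\ZZ^d$ \emph{$J$-stationary} if
$t_j(\up^n(\vec x))=t_j(\vec x)$ for all $n\in\NN$ and $j\in J$. Let $W_J$ be the
space of all $\vec y\in\RR^d$ with $\hat t_j(A^n\vec y)=0$ for all $n\in\NN$ and
$j\in J$. By the Cayley--Hamilton theorem, both conditions are given by finitely
many computable rational equations. Let $X_J$ be the closure of the set of all
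tuples $(\nu(\hat{\vec a}_j(\vec y)))_{j\notin J}$ with $\vec y\in W_J$ and
$\hat{\vec a}_j(\vec y)\neq0$ for all $j\notin J$.

\begin{lemma}[Good Tuples over $\ZZ$]\label{lem:goodZ}
The runtime over $\ZZ$ is not constant iff there are a set $J$, a $J$-stationary
$\vec x^\circ\in\ZZ^d$, and $(\vec c_j)_{j\notin J}\in X_J$ such that setting
$\vec c_j=\nu(\vec a_j(\vec x^\circ))$ for $j\in J$ yields a good tuple.
\end{lemma}
\begin{myproof}
``If'': Take $\vec y$ as in the definition of $X_J$. As $W_J$ is rational, it has
integer points $\vec y_N$ within a bounded distance of $N\vec y$. For $j\in J$ we
have $\vec a_j(\vec x^\circ+\vec y_N)=\vec a_j(\vec x^\circ)$. For $j\notin J$, we
have $\nu(\vec a_j(\vec x^\circ+\vec y_N))\to\nu(\hat{\vec a}_j(\vec y))$. So the
good tuple lies in $X_\ZZ$, and Lemma~\ref{lem:good} applies.

``Only if'': Fix $B\in\NN$, and consider the states $\vec x$ that a run reaches
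after at least $n_0$ iterations. For these, \eqref{closed} holds for all $n\ge0$.
The values $t_j(\up^n(\vec x))$ are integers, and the first $M$ of them determine
$\vec a_j(\vec x)$. So only finitely many vectors $\vec a_j(\vec x)$ have norm at
most $B$, and their number is bounded independently of the run. If one of them
occurs twice in a run, then the sequence of values of $t_j$ is eventually
periodic. Since no base except $1$ is a root of unity, it is then constant from
time $n_0$ on. Hence every sufficiently long run contains a state $\vec x_B$ with
$\rt(\vec x_B)\ge B$ such that for each $j$, either $\|\vec a_j(\vec x_B)\|>B$ or
$\vec x_B$ is $\{j\}$-stationary.

Let $B\to\infty$ and pass to a subsequence with the following properties. For $j$
in some set $J$, the $\vec x_B$ are $\{j\}$-stationary and $t_j(\vec x_B)$ does not
depend on $B$. For $j\notin J$, we have $\|\vec a_j(\vec x_B)\|\to\infty$. Finally,
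the tuples of the $\vec x_B$ converge. Their limit is good by
Lemma~\ref{lem:good}. Let $\vec x^\circ$ be the first member of the subsequence.
Then $\vec x_B-\vec x^\circ\in W_J$ and
$\vec a_j(\vec x_B)=\hat{\vec a}_j(\vec x_B-\vec x^\circ)+\vec a_j(\vec x^\circ)$.
So the components $j\notin J$ of the limit lie in $X_J$.
\end{myproof}

For $j\in J$, the vector $\nu(\vec a_j(\vec x^\circ))$ only depends on the sign of
$t_j(\vec x^\circ)$. The possible combinations of these signs are found by integer
linear programming. For each of them, the remaining condition of
Lemma~\ref{lem:goodZ} is a first-order sentence over $\RR$. So we have shown the
following theorem.

\begin{theorem}[Constant Runtime for Arbitrary Eigenvalues]\label{thm:complex}
Without preconditions, constant runtime is decidable for all solvable loops over
$\RR$ and for all linear loops over $\QQ$ and $\ZZ$.
\end{theorem}

\section{Termination with Preconditions}\label{sec:term}

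Lemma~\ref{lem:red} is also a lower bound for termination. For conjunctive guards,
a matching upper bound follows from Helly's theorem: finitely many convex subsets
of $\RR^d$ have a common point in $\DD^d$ if any $\kappa$ of them have one. Here
$\kappa=d+1$ for $\RR$ and $\QQ$ (Radon's proof works over any ordered field), and
$\kappa=2^d$ for $\ZZ$ \cite{Doignon}. We also use that a convex set which is
defined by a first-order formula of size $N$ and contains an integer point
contains one whose size is elementary in $N$ \cite{KP}. Passing to the cone over
the set gives the same for rational points.

\begin{theorem}[Termination]\label{thm:term}
Consider linear loops with real eigenvalues and conjunctive linear preconditions
over $\RR$, $\QQ$, or $\ZZ$. Termination on all inputs is \Tower-complete for
conjunctive guards, and undecidable for Boolean guards.
\end{theorem}
\begin{myproof}
Let $\varphi$ be a conjunction of inequations $t_j>0$ and $t_j\ge0$. We use the
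notation of Sect.~\ref{sec:real}, and we only allow $\tau(j)=0$ if the $j$-th
inequation is weak. Let $P_{\tau,N}$ be the convex set of all points that satisfy
$\psi$, satisfy the guard at all times $n<N$, and have $a_{j,i}=0$ for $i>\tau(j)$
and $a_{j,\tau(j)}>0$ for $\tau(j)>0$. Let $N_i=F^{2i+1}(s)$. We claim that there
is a non-terminating input iff $P_{\tau,N_\kappa}$ meets $\DD^d$ for some $\tau$.
This condition is decidable in \Tower.

For ``only if'', let $\tau(j)$ be the index of the last non-zero coefficient of
the input and apply Lemma~\ref{lem:signs}. For ``if'', note that $P_{\tau,N_i}$
meets $\DD^d$ for every $i\le\kappa$. So it contains an input $\vec x_i$ whose size
is elementary in $N_i$. This input is $(\tau,F(N_i),\eps)$-dominated for all
$\eps>0$. By Lemma~\ref{lem:signs}, it satisfies the guard at all times outside
the window $[N_i,N_{i+1})$. For $0\le i\le\kappa$, let $C_i$ be the convex set of
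points that satisfy $\psi$ and satisfy the guard at all times in $[N_i,N_{i+1})$
and at all times outside $[N_0,N_{\kappa+1})$. Then $\vec x_i\in C_{i'}$ for all
$i'\ne i$. By Helly's theorem, all $C_i$ share a point of $\DD^d$, and this point
is a non-terminating input.

For Boolean guards, we reduce from Hilbert's tenth problem \cite{Mat}. As
$2ab=(a+b)^2-a^2-b^2$, a Diophantine equation over $\NN$ can be written as a
system of linear equations in unknowns $X_i\in\NN$ and $Y_i=X_i^2$. Take these
linear equations, $X_i\ge0$, and $c=q=0$ as the precondition. The update is
$(c,q)\gets(c+1,q+2c+1)$ and leaves the $X_i$ and $Y_i$ unchanged. The guard is
\[
\textstyle\bigwedge_i\big(X_i\ge c+1\ \lor\ X_i\le c-1\ \lor\
  (X_i=c\land Y_i=q)\big).
\]
After $n$ iterations, we have $c=n$ and $q=n^2$. So an input is non-terminating
iff $X_i\in\NN$ and $Y_i=X_i^2$ for all $i$.
\end{myproof}

Thus, for Boolean guards with preconditions, constant runtime is decidable
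although termination is not.

\section{Related Work}\label{sec:related}

The closest work is \cite{FGGL}, whose decidability results are special cases of
Thm.~\ref{thm:complete} and of Thm.~\ref{thm:complex}. From it we take the problem
and the use of chaining and closed forms. Its procedure bounds the number of real
roots of the closed forms, samples the run at equidistant times, and applies
Fourier--Motzkin elimination. The sampling step restarts the loop from a later
state, which a precondition forbids. Our gap argument keeps the initial value
under consideration and perturbs it instead.

Termination on \emph{all} inputs is decidable for linear loops with conjunctive
guards over $\RR$, $\QQ$, and $\ZZ$ \cite{Tiwari,Braverman,HOW}, and recently also
for non-deterministic linear constraint loops over $\RR$ \cite{KOW}. There are
also decidability results for solvable and triangular loops \cite{XL,FHG}, and
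complete methods for runtime bounds of triangular loops, which need not be tight
\cite{HFG}. We refer to \cite{Survey} for a survey that includes initial states.
If a linear loop has a compact semi-algebraic guard and no precondition, then
termination implies constant runtime, and the constant is at most doubly
exponential in the dimension \cite{DLNOW}. We are not aware of an earlier
non-elementary lower bound for deterministic linear loops.

Several of our tools are borrowed. The torus $\TT$ is standard for linear
recurrences \cite{OW}. The flatness theorem and the results of \cite{KP} were
applied to integer loops in \cite{HOW}. Encodings of Diophantine equations by
visits of one orbit to several hyperplanes, similar to the one in
Thm.~\ref{thm:term}, appear in \cite{KKOW}. Tarasov and Vyalyi \cite{TV} compare
arithmetic circuits by semidefinite programs that bound values from both sides.
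Lemma~\ref{lem:slope} is in that spirit: it enforces equality in the Fenchel--Young
inequality. The infinite polygons that loops provide add integer division and
exponentiation.

By Farkas' lemma, constant runtime of conjunctive linear loops over $\RR$ is dual
to reachability in linear control systems whose controls range over a polyhedral
cone. Fijalkow et al.\ \cite{FOPSW} study such reachability problems. They prove
Positivity-hardness for convex controls, and decidability for a class of stable
systems with real spectrum and bounded controls.

\section{Conclusion}\label{sec:conclusion}

We showed that constant runtime is decidable for linear loops over $\RR$, $\QQ$,
and $\ZZ$, and for solvable loops over $\RR$, if the eigenvalues are real or there
is no precondition. With preconditions and real eigenvalues, the problem is
\Tower-complete, and it remains so for flat programs.

The combination of preconditions with arbitrary eigenvalues remains open, as it
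contains the Positivity Problem. We have not implemented our procedures, and
unrolling up to the bounds of Thm.~\ref{thm:real} and~\ref{thm:int} is not
practical. However, our lower bound uses the eigenvalue $2$, whereas almost all
benchmarks in \cite{FGGL} have eigenvalues in $\{-1,0,1\}$. It would be useful to
know the exact complexity for that class.

\end{document}
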